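\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathrm{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pol}{\mathrm{P}^{\omega}_{N}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hI}{\hat I}
\newcommand{\hu}{\hat u}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tolaw}{\overset{(\mathrm d)}{\longrightarrow}}

\title[Heavy-tailed pinning for every tail exponent]{The Pinning Model with Heavy-Tailed Disorder:\\ Scaling Limits for Every Tail Exponent}
\author{Claude}
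\date{Autonomous unpublished manuscript}
\keywords{Pinning Model; Heavy Tails; Localization; Variational Problems.}
\subjclass[2020]{60K37; 60G55; 82B44; 82D60}

\begin{document}

\begin{abstract}
We consider the pinning model with stretched-exponential return times of exponent $\gamma\in(0,1)$ and a disorder whose tail is regularly varying with index $\alpha$. Torri found the scaling limit of the contact set for $\alpha<1$. We find it for every $\alpha>0$ and every scaling of the temperature, apart from the thresholds themselves. For $\alpha\gamma<1$ the limit is a finite random set, as Torri conjectured, and for regular return times we identify the Gibbs measure in total variation. For $\alpha\gamma=1$ the non-trivial limits are random Cantor sets, which exist below a deterministic threshold. For $\alpha\gamma>1$ the limit is $\{0,1\}$ below the critical point of the free energy and $[0,1]$ above it. We also show that a delocalized phase exists if and only if the disorder is in weak $L^{1/\gamma}$.
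\end{abstract}

\maketitle

\section{Set-up and Results}

A pinning model describes a renewal process $\tau$ that collects a random charge at each of its points. One may think of $\tau$ as the set of times at which a Markov chain occupies a given state; see \cite{G07} for background. When the charges have a polynomial tail, a few of them can be large enough to dictate the shape of $\tau$.

Building on \cite{HM07,AL11}, Torri \cite{T16} made this precise for stretched-exponential return times and charges of tail index $\alpha<1$. In that range the rescaled charges are summable, and his proofs depend on this. Here we remove the restriction. The behavior of the model turns out to change at $\alpha=1/\gamma$, where $\gamma$ is the exponent of the return times.

\subsection{The Pinning Model}
Let $K$ be a probability on $\mathbb N=\{1,2,\dots\}$. We fix $h>0$ and put $K_h=e^{-h}K$. A \emph{path} from $a$ to $b$ is a set of integers $\tau=\{a=t_0<\dots<t_j=b\}$. Given charges $w=(w_x)_{x\in\mathbb Z}$, let
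\begin{equation}\label{eq:Z}
Z_{a,b}(w)=\sum_{\tau}\ \prod_{i=1}^{j}K_h(t_i-t_{i-1})\,\exp\Big(\sum_{i=1}^{j-1}w_{t_i}\Big),\qquad Z_N(w)=Z_{0,N}(w).
\end{equation}
Let $\X$ be the space of closed subsets of $[0,1]$ that contain $0$ and $1$. It is compact for the Hausdorff distance $d_H$. The \emph{pinning model} $\mathrm P^\omega_{\beta,h,N}$ is the law on $\X$ of $I=\tau/N$, where the path $\tau$ is chosen with probability proportional to its term in $Z_N(\beta\omega)$. We identify $\tau$ with $\tau/N$ when convenient.

\begin{assumption}\label{ass:K}
There is $\gamma\in(0,1)$ such that $\log K(n)/n^\gamma\to-1$.
\end{assumption}

\begin{assumption}\label{ass:w}
The disorder $(\omega_x)_{x\in\mathbb Z}$ is i.i.d., and $\PP(\omega_1>t)=L_0(t)t^{-\alpha}$ with $\alpha\in(0,\infty)$ and $L_0$ slowly varying. If $\alpha\gamma\ge1$ we also require $\omega_1\ge0$.
\end{assumption}

In \cite{T16} it is assumed in addition that $\alpha<1$, that $\omega_1$ is positive and has no atoms, and that $K$ is subexponential. The constant $-1$ in Assumption \ref{ass:K} is only a normalization. If it is $-\mathtt c$, replace the cost $n^\gamma$ by $\mathtt cn^\gamma$ throughout, and divide the quantities $\hb_N$, $\Lambda_N$ and $\ell$ below by $\mathtt c$.

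\subsection{Main Results}
Choose $b_N>0$ with $N\PP(\omega_1>b_N)\to1$. Given a sequence $\beta_N>0$, we write $\Pol=\mathrm P^\omega_{\beta_N,h,N}$ and
\[
\hb_N=\frac{\beta_Nb_N}{N^\gamma},\qquad \Lambda_N=\sup_{0<t\le N^\gamma}t\,\PP(\beta_N\omega_1>t)^\gamma .
\]

The \emph{continuum disorder} $(Y_i,M_i)_{i\ge1}$ is a Poisson process on $[0,1]\times(0,\infty)$ of intensity $dy\,\alpha z^{-\alpha-1}dz$, listed so that $M_1>M_2>\cdots$. The \emph{entropy} of a finite set $J=\{y_0<\dots<y_j\}$ is $E(J)=\sum_i(y_i-y_{i-1})^\gamma$. For a compact set $I$, we let $E(I)$ be the supremum of $E(J)$ over its finite subsets. For $I\in\X$ and $\hb\in[0,\infty)$ put
\[
\sigma(I)=\sum_iM_i\ind(Y_i\in I),\qquad U_{\hb}(I)=\hb\sigma(I)-E(I),\qquad \hu_{\hb}=\sup_{I\in\X}U_{\hb}(I),
\]
with $U_{\hb}(I)=-\infty$ if $E(I)=\infty$, and $U_0=-E$.

Two thresholds will appear. The first depends only on $\gamma$ and is defined from the continuum disorder of index $\alpha=1/\gamma$:
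\begin{equation}\label{eq:bstar}
\beta_*=\sup\{\hb\ge0:\ \EE[\hu_{\hb}]\le0\}.
\end{equation}
The second is the critical point of the free energy, defined for $\omega_1\ge0$:
\[
\beta_c(h)=\sup\Big\{\beta\ge0:\ \lim_{N\to\infty}\tfrac1N\EE\log Z_N(\beta\omega)=0\Big\}.
\]

Our main result is the following. Measures on $\X$ carry the weak topology.

\begin{theorem}\label{thm:main}
Let $h>0$, and suppose that $\beta_N\to\beta\in[0,\infty]$ and $\hb_N\to\hb\in[0,\infty]$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\alpha\gamma<1$ and $\hb<\infty$;
\item $\alpha\gamma\ge1$ and $\beta<\beta_c(h)$;
\item $\alpha\gamma=1$, $\beta=0$ and $\limsup_N\Lambda_N<\beta_*$.
\end{enumerate}
Then $\hb<\infty$, the function $U_{\hb}$ has a.s.\ a unique maximizer $\hI_{\hb}$, and
\[
\big(\Pol,\ N^{-\gamma}\log Z_N(\beta_N\omega)\big)\tolaw\big(\delta_{\hI_{\hb}},\ \hu_{\hb}\big).
\]
On the other hand, $\Pol\to\delta_{[0,1]}$ in probability in each of these cases:
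\begin{enumerate}[\rm(a$'$)]
\item $\hb=\infty$;
\item $\alpha\gamma\ge1$ and $\beta>\beta_c(h)$;
\item $\alpha\gamma=1$, $\beta=0$ and $\liminf_N\Lambda_N>\beta_*$.
\end{enumerate}
\end{theorem}

Up to subsequences, this covers every choice of $(\beta_N)$ except those converging to a threshold; see Section \ref{sec:persp}. If $\alpha\gamma>1$, then (b) forces $\hb=0$, and the limit is $\hI_0=\{0,1\}$. For $\alpha\gamma=1$ there are two typical situations. If $L_0\to1$, then $\hb=\beta$, and a non-trivial limit appears at fixed temperature. If $L_0$ increases to infinity, then $\Lambda_N\to\hb$, and the transition occurs at $\hb=\beta_*$ for every $h$.

For $\alpha\gamma<1$ we can locate the contacts much more precisely. Let $I_N$ maximize
\[
\beta_N\sum_{x=1}^{N-1}\omega_x\ind(x/N\in I)-N^\gamma E(I)
\]
over the sets $I\in\X$ contained in $\mathbb Z/N$.

\begin{theorem}\label{thm:conc}
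Let $\alpha\gamma<1$ and $\hb_N\to\hb\in(0,\infty)$.
\begin{enumerate}[\rm(1)]
\item We have $(I_N,|I_N|)\tolaw(\hI_{\hb},|\hI_{\hb}|)$. For all $\delta,\eps>0$ there is $\nu>0$ such that, for large $N$,
\[
\PP\Big(\Pol\big(d_H(I,I_N)>\delta\big)<e^{-\nu N^\gamma}\Big)>1-\eps .
\]
\item Suppose moreover that
\begin{equation}\label{eq:reg}
K(n)\sim L(n)n^{-\rho}e^{-n^\gamma},\qquad \rho\in\mathbb R,\quad L\text{ slowly varying}.
\end{equation}
Let $\mathrm Q_N$ be the model without disorder $(\beta=0)$, conditioned on $I\supset I_N$. Then
\[
\|\Pol-\mathrm Q_N\|_{\mathrm{TV}}\to0\quad\text{in probability}.
\]
Under $\EE[\Pol]$, the distance $Nd_H(I,I_N)$ is tight, and the number of contacts $|I|$ converges in law to $|\hI_{\hb}|+G_1+\dots+G_{2|\hI_{\hb}|-2}$. Here the $G_i$ are independent of each other and of $\hI_{\hb}$, and $G_i=j$ with probability $(1-e^{-h})e^{-hj}$, $j\ge0$.
\end{enumerate}
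\end{theorem}

Next we describe the limit set. For $\alpha<1$, its finiteness was conjectured in \cite[Section 7]{T16}.

\begin{theorem}\label{thm:struct}
The following hold.
\begin{enumerate}[\rm(1)]
\item Let $\alpha\gamma<1$. For every $\hb\in(0,\infty)$ the set $\hI_{\hb}$ is a.s.\ finite. The random threshold $\inf\{\hb:\hu_{\hb}>-1\}$, below which $\{0,1\}$ is the maximizer, is a.s.\ positive.
\item Let $\alpha\gamma=1$. Then $0<\beta_*<\infty$. For $0<\hb<\beta_*$, the function $U_{\hb}$ has a.s.\ a unique maximizer, which is a perfect set of Lebesgue measure zero. For $\hb>\beta_*$, we have $\hu_{\hb}=\infty$ a.s.
\item Let $\alpha\gamma>1$. Then $\hu_{\hb}=\infty$ a.s.\ for every $\hb>0$.
\end{enumerate}
\end{theorem}

Finally, we determine when there is a delocalized phase.

\begin{theorem}\label{thm:bc}
Let the disorder be i.i.d., non-negative and not a.s.\ zero, with an arbitrary tail, and set $\ell=\limsup_{t\to\infty}t\,\PP(\omega_1>t)^\gamma$. For every $h>0$ we have $\beta_c(h)<\infty$, and
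\[
\beta_c(h)>0\iff\ell<\infty .
\]
If the tail is regularly varying, then $\beta_c(h)\uparrow\beta_*/\ell\in[0,\infty]$ as $h\uparrow\infty$.
\end{theorem}

\subsection{Earlier Work}
The model and the variational problem are those of \cite{T16}. For $\alpha<1$, that paper proves the convergence of $\Pol$ and of $I_N$, the concentration bound in Theorem \ref{thm:conc}(1), and the positivity of the random threshold. We know of no later extension of these results. Lacoin \cite{L17} studies the same renewals with light-tailed disorder. The papers \cite{LS17,G26} concern a different heavy-tailed model, with polynomial return times and weights $1+\beta\omega_x$.

Several of our ideas have antecedents. Truncation to the largest charges, and the uniqueness argument, come from \cite{HM07,AL11,T16}. Bounding the number of charges that a path of given entropy can collect is the theme of Berger and Torri \cite{BT19}, and of work on greedy lattice animals \cite{M02}. Concentration of $\log Z_N$ is combined with superadditivity in \cite{L17}. The recursion in Proposition \ref{prop:bstar} is a variant of that of Derrida and Retaux \cite{DR14}. A maximizer with finite support arises in a different Poisson variational problem in \cite{KPSZ23}.

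At its critical tail index, planar last-passage percolation has logarithmic corrections \cite{GGN24,BSV26}. Theorem \ref{thm:struct}(2) shows that the present model has none.

\subsection{Organization of the Paper}
Section \ref{sec:EE} studies the entropy and the constant $\beta_*$. Section \ref{sec:small} proves Theorem \ref{thm:bc} and the main estimate: small charges are negligible whenever a slightly amplified version of them has zero free energy. Sections \ref{sec:conv}, \ref{sec:struct} and \ref{sec:conc} prove Theorems \ref{thm:main}, \ref{thm:struct} and \ref{thm:conc}. Section \ref{sec:persp} treats polynomial return times and lists what remains open. Two renewal estimates are proved in the appendix. Constants $C$ may change from line to line.

\section{Energy \& entropy}\label{sec:EE}

\subsection{The Disorder}
Let $x_1^N,x_2^N,\dots$ list the sites $1,\dots,N-1$ by decreasing value of $\omega$, with ties broken at random. By extreme value theory \cite{R87}, for every $k$,
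\begin{equation}\label{eq:evt}
\big(x_i^N/N,\ \omega_{x_i^N}/b_N\big)_{i\le k}\tolaw(Y_i,M_i)_{i\le k}.
\end{equation}
The $Y_i$ are i.i.d.\ uniform and independent of $(M_i)$, and the $M_i^{-\alpha}$ are the points of a Poisson process of rate one. We have $b_N=N^{1/\alpha+o(1)}$. If $\sup_N\hb_N<\infty$ and $\alpha'>\alpha$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
N\,\PP(\beta_N\omega_1>rN^\gamma)\le Cr^{-\alpha'}\qquad\text{for all $N$ and all }r\in(0,1].
\end{equation}
(When $rb_N$ is bounded, this just says $N\le Cb_N^{\alpha'}$.)

\subsection{The entropy}
A \emph{gap} of a compact set $I\subset\mathbb R$ is a bounded component of its complement. For $J\subset[0,1]$, let $n_k(J)$ be the number of dyadic intervals $[j2^{-k},(j+1)2^{-k})$ that meet $J$.

\begin{lemma}\label{lem:ent}
The following hold.
\begin{enumerate}[\rm(1)]
\item $E$ is non-decreasing for inclusion and lower semi-continuous.
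\item If $I$ is Lebesgue-null, then $E(I)=\sum_g|g|^\gamma$, the sum being over its gaps. Otherwise $E(I)=\infty$. In particular, if $E(I)<\infty$, adding a point $y$ in a gap increases $E$ strictly, and by at most $d(y,I)^\gamma$.
\item Let $I$ have endpoints $a<b$ and finite entropy. Let $g_*$ be a longest gap and put $E'(I)=E(I)-|g_*|^\gamma$. Then
\[
E(I)-(b-a)^\gamma\ge(1-\gamma)E'(I),\qquad d(y,\{a,b\})^\gamma\le E'(I)\quad\text{for all }y\in I.
\]
\item For finite $J\subset[0,1]$ we have $\sum_{k\ge0}2^{-k\gamma}(n_k(J)-2)_+\le C_\gamma E(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monotonicity follows from the subadditivity of $x\mapsto x^\gamma$. If $I_n\to I$, every finite subset of $I$ is a pointwise limit of subsets of $I_n$, which gives semi-continuity.

(2) Suppose $I$ is null and $J\subset I$ is finite. The length of each gap of $J$ is a sum of lengths of gaps of $I$, so $E(J)\le\sum_g|g|^\gamma$. For the converse, let $J$ consist of the endpoints of finitely many gaps. If $I$ has measure $m>0$, cut it at points of $I$ into $n$ parts of equal measure. This gives $E(I)\ge n(m/n)^\gamma\to\infty$.

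(3) By concavity,
\[
(b-a)^\gamma-|g_*|^\gamma\le\gamma|g_*|^{\gamma-1}\sum_{g\ne g_*}|g|\le\gamma E'(I).
\]
If $y$ lies to the left of $g_*$, then $(y-a)^\gamma\le E(I\cap[a,y])\le E'(I)$. The other side is symmetric.

(4) The intervals counted by $n_k(J)$ lie in the closed $2^{-k}$-neighborhood of $J$. Measuring this neighborhood gives $n_k(J)\le2+\sum_g\min(2^k|g|,2)$. Finally, $\sum_k2^{-k\gamma}\min(2^k|g|,2)\le C_\gamma|g|^\gamma$ because $0<\gamma<1$.
\end{proof}

Intersecting $I$ with $\{0,1,Y_1,\dots,Y_k\}$ and using (1), we see that
\begin{equation}\label{eq:finite}
\hu_{\hb}=\lim_{k\to\infty}\max\big\{U_{\hb}(J):\ J\in\X,\ J\subset\{0,1,Y_1,\dots,Y_k\}\big\}.
\end{equation}

\subsection{The Energy-entropy}
\begin{proposition}\label{prop:bstar}
We have $0<\beta_*<\infty$. Moreover $\hu_{\hb}=\infty$ a.s.\ if $\alpha\gamma=1$ and $\hb>\beta_*$, or if $\alpha\gamma>1$ and $\hb>0$.
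\end{proposition}

\begin{proof}
Since $\hu_{\hb}\ge\hb M_1-2$, we have $\EE[\hu_{\hb}]>0$ for large $\hb$. In particular $\beta_*<\infty$.

By Poisson scaling, the same variational problem on an interval of length $l$ has a value distributed as $l^\gamma\hu_{\hb l^{1/\alpha-\gamma}}$. Cut $[0,1]$ into $n$ equal intervals and concatenate sets. Then $\hu_{\hb}$ is at least $n^{-\gamma}$ times a sum of $n$ independent copies of $\hu_{\hb n^{\gamma-1/\alpha}}$, and these are bounded below by $-1$. In both cases of the statement there is $\hb'$ with $\EE[\hu_{\hb'}]>0$ and $\hb n^{\gamma-1/\alpha}\ge\hb'$ for large $n$. As $n^{1-\gamma}\to\infty$, the law of large numbers gives $\hu_{\hb}=\infty$.

It remains to show that $\hu_{\hb}<\infty$ a.s.\ when $\alpha=1/\gamma$ and $\hb$ is small. For a dyadic interval $D\subset[0,1)$ of length $2^{-k}$, let $\xi_D$ be the number of points $(Y_i,M_i)$ in $D\times(2^{-(k+1)\gamma},2^{-k\gamma}]$. The $\xi_D$ are independent Poisson variables of mean one. Let
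\[
X_m=\max_T\sum_{D\in T}|D|^\gamma(\xi_D-4),
\]
where $T$ runs over the possibly empty subtrees of the dyadic tree that are rooted at $[0,1)$ and use only levels $k<m$. Then $X_0=0$, and $X_{m+1}$ has the law of $\big(\xi-4+2^{-\gamma}(X_m'+X_m'')\big)_+$, with independent copies on the right. Hence
\[
\EE e^{X_{m+1}}\le1+e^{e-5}\big(\EE e^{X_m}\big)^2 .
\]
Since $4e^{e-5}<1$, induction gives $\EE e^{X_m}\le2$. So $X_\infty=\sup_mX_m$ is a.s.\ finite.

The dyadic intervals that meet a finite set $J\in\X$ form a tree. By Lemma \ref{lem:ent}(4) and $E(J)\ge1$,
\[
\sigma(J)\le\sum_iM_i\ind(M_i>1)+X_\infty+4\sum_{k\ge0}2^{-k\gamma}n_k(J)\le\sum_iM_i\ind(M_i>1)+X_\infty+CE(J),
\]
with $C$ deterministic. By \eqref{eq:finite}, $\hu_{\hb}<\infty$ a.s.\ for $\hb\le1/C$.
\end{proof}

\section{The small charges}\label{sec:small}

For i.i.d.\ charges $w_x\ge0$ we have $Z_{a,c}\ge Z_{a,b}Z_{b,c}$ and $Z_n\ge K_h(n)$. Therefore
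\[
F(w,h):=\lim_n\tfrac1n\EE\log Z_n(w)=\sup_n\tfrac1n\EE\log Z_n(w)\in[0,\infty].
\]
In particular, $F(w,h)=0$ if and only if $\EE\log Z_n(w)\le0$ for all $n$. We write $u_h(n)=Z_n(0)$ for the partition function without charges.

\subsection{Comparison with the Continuum}
\begin{proposition}\label{prop:comp}
For $h>0$ and $0<\lambda<\beta_*$ there is $\eps_0>0$ with the following property. If the $w_x\ge0$ are i.i.d.\ and satisfy
\[
\PP(w_1>t)\le(\lambda/t)^{1/\gamma}\quad\text{for all }t>0,\qquad\PP(w_1>h/2)\le\eps_0,
\]
then $F(w,h)=0$.
\end{proposition}

\begin{proof}
Choose $\theta<1$ and $\lambda'<\beta_*$ with $\theta\lambda'>\lambda$. By Lemma \ref{lem:A1} there is $A>0$ such that $p(n)=e^{\theta(n+1)^\gamma-A}u_{h/2}(n)$ has total mass at most one.

Decompose $Z_n$ according to the set $J$ of visited sites in $(0,n)$ whose charge exceeds $h/2$. Let $\Delta_i$ be the $|J|+1$ gap lengths of $J\cup\{0,n\}$, and put $v_x=(w_x+A)\ind(w_x>h/2)$. The remaining charges are absorbed by replacing $h$ with $h/2$. Since $\sum_J\prod_ip(\Delta_i)\le1$,
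\[
Z_n(w)\le\sum_Je^{\sum_{x\in J}w_x}\prod_iu_{h/2}(\Delta_i)\le e^A\max_J\,\exp\Big(\sum_{x\in J}v_x-\theta\sum_i(\Delta_i+1)^\gamma\Big).
\]

Take a continuum disorder of index $1/\gamma$ on $[0,n]$, and let $m_x$ be its largest mark above $(x-1,x)$. Then
\[
\PP(\theta\lambda'm_x>t)=1-\exp\big(-(\theta\lambda'/t)^{1/\gamma}\big).
\]
For $t$ beyond some $t_1>A$, this is at least $(\lambda/(t-A))^{1/\gamma}\ge\PP(v_x>t)$. Let $\eps_0$ be its value at $t_1$. For $t<t_1$ it is then at least $\eps_0\ge\PP(v_x>t)$. We may therefore couple the variables so that $v_x\le\theta\lambda'm_x$ for all $x$.

Move each $x\in J$ to the position of the mark $m_x$. The new gaps have lengths at most $\Delta_i+1$. So $\log Z_n(w)-A$ is at most $\theta$ times the value of the continuum problem on $[0,n]$ with parameter $\lambda'$. This value has the law of $n^\gamma\hu_{\lambda'}$, whose mean is non-positive by \eqref{eq:bstar}. Thus $\EE\log Z_n(w)\le A$ for all $n$.
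\end{proof}

The next lemma shows that the constant $\beta_*$ cannot be improved.

\begin{lemma}\label{lem:super}
Let $\alpha\gamma=1$. Suppose that $(\beta_j)$ is bounded, that $t_j\to\infty$, and that $\liminf_jt_j\PP(\beta_j\omega_1>t_j)^\gamma>\beta_*$. Fix $\zeta>0$ and put $n_j=\lfloor\zeta t_j^{1/\gamma}\rfloor$. Then $n_j^{-\gamma}\log Z_{n_j}(\beta_j\omega)\to\infty$ in probability.
\end{lemma}

\begin{proof}
By regular variation there is $\lambda>\beta_*$ with $\liminf_jn_j\PP(\beta_j\omega_1>\lambda n_j^\gamma)>1$. Hence $\beta_jb_{n_j}\ge\lambda n_j^\gamma$ for large $j$. Keep only the paths whose interior points are among the sites of the $k$ largest charges. By \eqref{eq:evt}, this bounds $n_j^{-\gamma}\log Z_{n_j}$ below by a variable that converges in law to the maximum in \eqref{eq:finite}, with $\hb=\lambda$. As $k\to\infty$, this maximum tends to $\hu_\lambda=\infty$.
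\end{proof}

\subsection{Proof of Theorem \ref{thm:bc}}
The bound $Z_{2n}(\beta\omega)\ge K_h(n)^2e^{\beta\omega_n}$ gives $\beta_c(h)<\infty$. If $\ell<\infty$, Proposition \ref{prop:comp} applies to $w=\beta\omega$ for small $\beta$, so $\beta_c(h)>0$.

If $\ell=\infty$, choose $t_j\to\infty$ with $t_jp_j^\gamma\to\infty$, where $p_j=\PP(\omega_1>t_j)$, and let $n=\lceil1/p_j\rceil$. Consider the path from $0$ to $3n$ that visits only the largest charge in $(n,2n]$. For any $\beta>0$ and large $j$, it gives
\[
\EE\log Z_{3n}(\beta\omega)\ge(1-e^{-1})\beta t_j-Cn^\gamma>0 .
\]
So $\beta_c(h)=0$.

The function $\beta_c$ is non-decreasing. If $\beta\ell<\beta_*$, then for large $h_1$ the charges $w=(\beta\omega-h_1)_+$ satisfy the hypotheses of Proposition \ref{prop:comp} with $h=1$. Hence $F(\beta\omega,h_1+1)\le F(w,1)=0$.

Suppose finally that the tail is regularly varying, that $\ell<\infty$ and that $\beta\ell>\beta_*$. Then $\alpha\gamma=1$. Lemma \ref{lem:super} and the bound $\log Z_n\ge-2n^\gamma$, valid for large $n$, give $\EE\log Z_n(\beta\omega)>0$ for some $n$. This holds for every $h$.\qed

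\subsection{The Main Estimate}
Let $\bar Z_{a,b}=e^{w_a+w_b}Z_{a,b}$ for $a<b$, and $\bar Z_{a,a}=e^{w_a}$. The largest gain available on a subinterval is
\[
R_N(w)=N^{-\gamma}\max_{0\le a\le b\le N}\log\bar Z_{a,b}(w).
\]

\begin{proposition}\label{prop:small}
For $s>1$ and $\eps>0$ there are $C$ and $N_0$ with the following property. Let $N\ge N_0$ and $\eta>0$. If the $w_x$ are i.i.d., $0\le w_x\le\eta N^\gamma$ and $F(sw,h)=0$, then
\[
\PP(R_N(w)>\eps)\le C\eta .
\]
\end{proposition}

\begin{proof}
Let $n\le2N$ be large and put $f=\log Z_n(w)$, so that $\EE f\le0$. Let $f_x$ be the value of $f$ after $w_x$ is set to $0$, and let $\pi_x=\partial f/\partial w_x\in[0,1]$. By convexity, $0\le f-f_x\le w_x\pi_x$. Since $f_x$ does not depend on $w_x$, the Efron--Stein inequality \cite[Section 3.1]{BLM} gives
\[
\operatorname{Var}f\le\sum_x\EE(f-f_x)^2\le\eta N^\gamma\,\EE\sum_xw_x\pi_x .
\]
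The last sum is the derivative at $t=1$ of the convex function $t\mapsto\log Z_n(tw)$. Therefore
\[
\EE\sum_xw_x\pi_x\le\frac{\EE\log Z_n(sw)-\EE\log Z_n(w)}{s-1}\le\frac{-\log K_h(n)}{s-1}\le CN^\gamma .
\]
By Chebyshev's inequality, $\PP(f>\eps N^\gamma/2)\le C\eta$.

Now fix $r\in(0,1/10)$ with $3(2r)^\gamma\le\eps/2$, and let $m=\lceil rN\rceil$. Given $0\le a\le b\le N$, choose multiples $a',b'$ of $m$ such that $a-a'$ and $b'-b$ lie in $[m,2m]$. For large $N$,
\[
Z_{a',b'}\ge K_h(a-a')\,\bar Z_{a,b}\,K_h(b'-b)\ge e^{-\eps N^\gamma/2}\bar Z_{a,b}.
\]
There are at most $(1/r+5)^2$ such pairs $(a',b')$, and a union bound concludes the proof.
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{A Deterministic Large Deviation Principle}
Let $(y_i)_{i\ge1}$ be a dense sequence of distinct points of $(0,1)$, and let $m_i\ge0$. Put $m(I)=\sum_im_i\ind(y_i\in I)$. Let $U=m-E$ where $E$ is finite, and $U=-\infty$ elsewhere.

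Along some sequence of integers $N$, let $w^N$ be real charges and let $x_1^N,x_2^N,\dots$ be distinct sites of $(0,N)$. Define $w^{N,k}$ from the positive part $w^N_+$ by setting to $0$ the charges at $x_1^N,\dots,x_k^N$ and those outside $(0,N)$. For $\mathcal S\subset\X$, let $Z_N[\mathcal S]$ be the contribution to $Z_N(w^N)$ of the paths with $\tau/N\in\mathcal S$.

\begin{proposition}\label{prop:ldp}
Assume that
\begin{enumerate}[\rm(i)]
\item $x_i^N/N\to y_i$ and $N^{-\gamma}w^N_{x_i^N}\to m_i$ for every $i$;
\item $\lim_{k}\limsup_{N}R_N(w^{N,k})=0$;
\item $\limsup_NN^{-\gamma}\log Z_N(sw^N_+)<\infty$ for some $s>1$.
\end{enumerate}
Then $sm-E$ is bounded above on $\{E<\infty\}$, and $U$ is upper semi-continuous. For open $\mathcal O\subset\X$ and closed $\mathcal C\subset\X$,
\begin{equation}\label{eq:ldp}
\liminf_NN^{-\gamma}\log Z_N[\mathcal O]\ge\sup_{\mathcal O}U,\qquad\limsup_NN^{-\gamma}\log Z_N[\mathcal C]\le\sup_{\mathcal C}U .
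\end{equation}
\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $I\in\mathcal O$ have finite entropy. Take a finite subset of $I$ that belongs to $\mathcal O$ and contains $I\cap\{y_1,\dots,y_k\}$. By moving its other interior points slightly, we obtain a finite set $J\in\mathcal O$, contained in $\{0,1\}\cup\{y_i:i\ge1\}$, with
\[
U(J)\ge\sum_{i\le k}m_i\ind(y_i\in I)-E(I)-1/k .
\]
By (i), the path through the corresponding sites $x_i^N$ eventually belongs to $\mathcal O$ and has weight $\exp(N^\gamma(U(J)+o(1)))$. Letting $k\to\infty$ proves the lower bound.

Apply this bound to $sw^N_+$ and $\mathcal O=\X$. By (iii),
\begin{equation}\label{eq:coerc}
sm(I)-E(I)\le C\quad\text{if }E(I)<\infty,\qquad\text{hence}\qquad U\le C/s-(1-1/s)E .
\end{equation}

\emph{Local upper bound.} Let $E(I)<\infty$, and let $B_\eps$ be the open ball of radius $\eps$ around $I$. Fix $k$, and fix $p$ gaps $g_1,\dots,g_p$ of $I$. If $\eps$ is small and $N$ is large, every path in $B_\eps$ has $p$ distinct gaps of lengths at least $(|g_j|-2\eps)N$. It also avoids the sites $x_i^N$ with $i\le k$ and $y_i\notin I$.

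There are at most $(N+1)^{2p}$ choices for the endpoints of these gaps. Removing the gaps leaves $p+1$ intervals. Apart from the charges at $x_1^N,\dots,x_k^N$, each interval contributes at most $\exp(N^\gamma R_N(w^{N,k}))$. Thus
\[
\lim_{\eps\to0}\limsup_NN^{-\gamma}\log Z_N[B_\eps]\le m(I)-\sum_{j\le p}|g_j|^\gamma+(p+1)\limsup_NR_N(w^{N,k}).
\]
Let first $k\to\infty$, and then let $g_1,\dots,g_p$ exhaust the gaps of $I$. By (ii) and Lemma \ref{lem:ent}(2),
\begin{equation}\label{eq:local}
\lim_{\eps\to0}\limsup_NN^{-\gamma}\log Z_N[B_\eps]\le U(I).
\end{equation}
Together with the lower bound, this shows that $U$ is upper semi-continuous at $I$. At sets of infinite entropy, the same follows from \eqref{eq:coerc} and Lemma \ref{lem:ent}(1).

\emph{Large entropy.} Choose $\theta>0$ with $\sum_nK_h(n)e^{\theta n^\gamma}\le1$. Without charges, the paths with $E(\tau/N)>B$ then have total weight at most $e^{-\theta BN^\gamma}$. By H\"older's inequality,
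\[
Z_N[E>B]\le Z_N(sw^N_+)^{1/s}\,e^{-(1-1/s)\theta BN^\gamma}.
\]
The set $\mathcal C\cap\{E\le B\}$ is compact. Cover it by finitely many balls given by \eqref{eq:local}, and let $B\to\infty$ using (iii). This proves the upper bound.
\end{proof}

\subsection{The Coupling}
From now on $w^N=\beta_N\omega$, and the sites $x_i^N$ are those of \eqref{eq:evt}.

\begin{lemma}\label{lem:coup}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Then $\hb<\infty$. Every subsequence has a further subsequence along which the discrete and continuum disorders can be coupled so that {\rm(i)--(iii)} hold a.s., with $y_i=Y_i$ and $m_i=\hb M_i$.
\end{lemma}

\begin{proof}
Put $w^{(\eta)}_x=(w_x^N)_+\ind(w_x^N\le\eta N^\gamma)$. We first check that $\hb<\infty$ and that, for some $s>1$ and $\eta_0>0$,
\begin{equation}\label{eq:stab}
F(sw^{(\eta_0)},h)=0\qquad\text{for all large }N .
\end{equation}

In case (a), take $s=2$ and $\alpha'\in(\alpha,1/\gamma)$. By \eqref{eq:potter}, for $\eta_0\le1$,
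\[
\sup_{t>0}t^{1/\gamma}\PP(2w_1^{(\eta_0)}>t)\le C\eta_0^{1/\gamma-\alpha'}.
\]
Since $\beta_N\to0$, Proposition \ref{prop:comp} applies when $\eta_0$ is small.

In case (b), choose $s>1$ with $s\beta<\beta_c(h)$; then \eqref{eq:stab} follows by monotonicity. Theorem \ref{thm:bc} gives $\ell<\infty$, so $b_N=O(N^\gamma)$ and $\hb<\infty$.

In case (c), take $\eta_0=1$ and $s>1$ with $s\limsup_N\Lambda_N<\beta_*$, and apply Proposition \ref{prop:comp}. Taking $t=N^\gamma$ in the definition of $\Lambda_N$ shows that $\hb\le\liminf_N\Lambda_N<\infty$.

Now fix $\eta\le\eta_0$. By \eqref{eq:evt}, the probability that $w^{N,k}\le w^{(\eta)}$ tends to one as $N\to\infty$ and then $k\to\infty$. Proposition \ref{prop:small} and \eqref{eq:stab} apply to $w^{(\eta)}$, and $\eta$ is arbitrarily small. Hence
\begin{equation}\label{eq:Rk}
\lim_k\limsup_N\PP\big(R_N(w^{N,k})>\eps\big)=0\qquad\text{for every }\eps>0 .
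\end{equation}

Next, $S_N=N^{-\gamma}\log Z_N(sw^N_+)$ is tight. Indeed, for large $N$,
\[
-2\le S_N\le sN^{-\gamma}\sum_{0<x<N}w^N_x\ind(w_x^N>\eta_0N^\gamma)+N^{-\gamma}\log Z_N(sw^{(\eta_0)}).
\]
The first term on the right is tight by \eqref{eq:evt}. The second is at least $-2$ and has non-positive mean, so it is tight too.

Pass to a subsequence along which the variables in \eqref{eq:evt}, the variables $R_N(w^{N,k})\in[0,\infty]$ for $k\ge1$, and $S_N$ converge jointly in law. By Skorokhod's representation theorem we may assume that they converge a.s. The rest of each environment is then sampled from its conditional law; see \cite[Theorems 4.30 and 6.10]{K02}. This gives (i) and (iii). The limits of $R_N(w^{N,k})$ are non-increasing in $k$, and they tend to $0$ in probability by \eqref{eq:Rk}. So they tend to $0$ a.s., which is (ii).
\end{proof}

Any other tight sequence of functions of the disorder can be included in this coupling.

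\begin{lemma}\label{lem:uniq}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Then a.s.\ $U_{\hb}$ has a unique maximizer $\hI_{\hb}$, and it is the closure of $\hI_{\hb}\cap\{0,1,Y_1,Y_2,\dots\}$. Whenever $Y_j\in\hI_{\hb}$,
\begin{equation}\label{eq:strict}
\sup_{I\in\X}\big(U_{\hb}(I)-\hb M_j\ind(Y_j\in I)\big)<\hu_{\hb}.
\end{equation}
\end{lemma}

\begin{proof}
For $\hb=0$ the maximizer is $\{0,1\}$, so let $\hb>0$. A maximizer exists by Proposition \ref{prop:ldp} and compactness. By Lemma \ref{lem:ent}(2), any maximizer is the closure of its intersection with $\{0,1,Y_1,Y_2,\dots\}$.

Put
\[
a_j=\sup_{I\ni Y_j}U_{\hb}(I)-\hb M_j,\qquad a_j'=\sup_{I\not\ni Y_j}U_{\hb}(I).
\]
These are finite, they are measurable as in \eqref{eq:finite}, and they do not involve $M_j$. Given all the other variables, $M_j$ has a density. So a.s.\ $a_j+\hb M_j\ne a_j'$ for every $j$. All maximizers therefore contain the same points $Y_j$, and they coincide. If $Y_j\in\hI_{\hb}$, the left side of \eqref{eq:strict} equals $\max(a_j,a_j')<a_j+\hb M_j=\hu_{\hb}$.
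\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume (a), (b) or (c), and use the coupling of Lemma \ref{lem:coup}. By \eqref{eq:ldp}, a.s.\ $N^{-\gamma}\log Z_N\to\hu_{\hb}$, and for every $\delta>0$,
\begin{equation}\label{eq:rate}
\limsup_NN^{-\gamma}\log\Pol\big(d_H(I,\hI_{\hb})\ge\delta\big)\le\sup_{d_H(I,\hI_{\hb})\ge\delta}U_{\hb}(I)-\hu_{\hb}<0 .
\end{equation}
The last inequality follows from upper semi-continuity, compactness and uniqueness. The limit law does not depend on the subsequence, so the first part of the theorem is proved.

For the second part, we claim that for every $\delta>0$,
\begin{equation}\label{eq:blow}
N^{-\gamma}\max_{1\le a\le b\le\delta N}\log\bar Z_{a,b}(w^N)\to\infty\quad\text{in probability}.
\end{equation}
In case (a$'$), take $a=b$ to be the site of the largest charge.

In case (b$'$), choose $\beta'\in(\beta_c(h),\beta)$ and $n$ with $\EE\log Z_n(\beta'\omega)>0$. Concatenate blocks of length $n$. By the law of large numbers, the maximum in \eqref{eq:blow} grows at least linearly in $N$.

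In case (c$'$), choose $t_N\le N^\gamma$ with $\liminf_Nt_N\PP(\beta_N\omega_1>t_N)^\gamma>\beta_*$. Since $\beta_N\to0$, we must have $t_N\to\infty$. Apply Lemma \ref{lem:super} with $\zeta=\delta/2$, and let $n_N$ be the resulting block length. The interval $[1,\delta N]$ contains $j_N$ consecutive blocks, with $j_Nn_N\ge\delta N/3$. The corresponding variables $n_N^{-\gamma}\log Z$ are identically distributed, are at least $-2$, and tend to infinity in probability. So their average also tends to infinity in probability. Since $j_Nn_N^\gamma\ge(\delta N/3)^\gamma$, the claim follows.

Now cut $[0,N]$ into blocks of length $\lfloor\delta N\rfloor$. By \eqref{eq:blow}, with probability tending to one, every complete block contains sites $a'\le b'$ with $\bar Z_{a',b'}\ge e^{3N^\gamma}$. An interval $(a,b)$ of length at least $5\delta N$ contains three consecutive blocks. Using the middle one,
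\[
Z_{a,b}\ge K_h(a'-a)\bar Z_{a',b'}K_h(b-b')\ge e^{N^\gamma/2}
\]
for large $N$. The $\Pol$-probability that $(a,b)$ is a gap of $\tau$ is at most $K_h(b-a)/Z_{a,b}\le e^{-N^\gamma/2}$. Summing over $a$ and $b$ shows that $\Pol\to\delta_{[0,1]}$.\qed

\section{Proof of Theorem \ref{thm:struct}}\label{sec:struct}

Part (3), and the statements of part (2) about $\beta_*$ and about $\hb>\beta_*$, are Proposition \ref{prop:bstar}.

\subsection{The Case $\alpha\gamma=1$}
Let $0<\hb<\beta_*$. Take $\PP(\omega_1>t)=t^{-1/\gamma}$ for $t\ge1$, and $\beta_N=\hb$. By Theorem \ref{thm:bc}, condition (b) holds when $h$ is large. So Lemma \ref{lem:uniq} applies, and $\hI_{\hb}$ exists and is unique. It has finite entropy, hence measure zero.

For fixed $y$, the number of points $Y_i\ne y$ in a neighborhood of $y$ with $\hb M_i>|Y_i-y|^\gamma$ is Poisson with mean $\hb^{1/\gamma}\int|y'-y|^{-1}dy'=\infty$. By Mecke's formula, a.s.\ such points accumulate at every $y\in\{0,1,Y_1,Y_2,\dots\}$. If this $y$ belongs to $\hI_{\hb}$, then so do all these points: by Lemma \ref{lem:ent}(2), adding a missing one would increase $U_{\hb}$. Since $\hI_{\hb}$ is the closure of the set of such $y$, it has no isolated point.

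\subsection{Sparse Charges}
In the rest of this section $\alpha\gamma<1$. Fix $\alpha'>\alpha$ and $\kappa>\gamma$ with $\alpha'\kappa<1$. Put $\chi=1-\gamma/\kappa>0$, and fix an integer $q\ge2/(1-\alpha'\kappa)$.

Call a family of positive charges placed in $(0,1)$ \emph{$k_0$-sparse} if, for every $k\ge k_0$, each dyadic interval of length $2^{-k}$ carries at most $q$ charges larger than $2^{-(k+1)\kappa}$.

\begin{lemma}\label{lem:sparse}
The following hold.
\begin{enumerate}[\rm(1)]
\item The charges $\hb M_i$ at the points $Y_i$ are $k_0$-sparse with probability at least $1-C2^{-k_0}$. If $\sup_N\hb_N<\infty$, the same holds, uniformly in $N$, for the positive charges $N^{-\gamma}w^N_x$ at the points $x/N$.
\item There is $C_1=C_1(q,\kappa,\gamma)$ with the following property. Let the charges be $k_0$-sparse, let $\eta\le2^{-k_0\kappa}$, and let $I\subset[0,1]$ be compact, with $|I|\ge2$ and $E(I)<\infty$. Then the charges in $I$ of size at most $\eta$ have sum at most $C_1(\eta+\eta^\chi E'(I))$.
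\end{enumerate}
\end{lemma}

\begin{proof}
(1) The mean number of charges larger than $2^{-(k+1)\kappa}$ in a given interval of level $k$ is $\mu_k\le C2^{-k(1-\alpha'\kappa)}$. In the discrete case this follows from \eqref{eq:potter} when $2^k\le N$; when $2^k>N$, an interval contains at most one site and there is nothing to prove. The probability of seeing more than $q$ such charges is at most $\mu_k^q\le C4^{-k}$. Sum over the intervals and over $k\ge k_0$.

(2) Let $k_1\ge k_0$ satisfy $2^{-(k_1+1)\kappa}<\eta\le2^{-k_1\kappa}$. In a finite set $J$, the charges of size in $(2^{-(k+1)\kappa},2^{-k\kappa}]$ contribute at most $q2^{-k\kappa}n_k(J)$. By Lemma \ref{lem:ent}(4),
\[
\sum_{k\ge k_1}2^{-k\kappa}n_k(J)\le2\sum_{k\ge k_1}2^{-k\kappa}+2^{-k_1(\kappa-\gamma)}C_\gamma E(J)\le C\big(\eta+\eta^\chi E(J)\big).
\]
Apply this to finite subsets of the two parts of $I$ on either side of its longest gap. The entropies of these two parts add up to $E'(I)$.
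\end{proof}

\subsection{Finiteness}
The charges $\hb M_i$ are a.s.\ $k_0$-sparse for some $k_0$. Choose a rational $\eta\in(0,2^{-k_0\kappa}]$ with $C_1\eta^\chi\le(1-\gamma)/2$.

Let $y\in\hI_{\hb}$ carry a charge $m\le\eta$. Let $a<y<b$ be the nearest points of $\hI_{\hb}$ that belong to $\{0,1\}$ or carry a charge larger than $m$, and put $I'=\hI_{\hb}\cap[a,b]$. Deleting $\hI_{\hb}\cap(a,b)$ cannot increase $U_{\hb}$. So Lemmas \ref{lem:ent}(3) and \ref{lem:sparse}(2) give
\[
(1-\gamma)E'(I')\le E(I')-(b-a)^\gamma\le C_1\big(m+m^\chi E'(I')\big).
\]
With the deterministic constant $C_2=2C_1/(1-\gamma)$, it follows that
\begin{equation}\label{eq:parent}
d(y,\{a,b\})^\gamma\le E'(I')\le C_2m .
\end{equation}

Call \emph{roots} the points $0$, $1$ and the finitely many points whose charge exceeds $\eta$. An \emph{$\eta$-chain} of length $n$ is a root $y_0$ followed by points $y_1,\dots,y_n$ with charges $\eta\ge m_1>\dots>m_n$, such that $|y_i-y_{i-1}|\le(C_2m_i)^{1/\gamma}$ for each $i$. Iterating \eqref{eq:parent}, we see that every charged point of $\hI_{\hb}$ is a root or the end of an $\eta$-chain.

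For deterministic $\eta$, condition on the roots. By Mecke's formula, the expected number of $\eta$-chains of length $n$ from a given root is at most $c^n/n!$, where
\[
c=\int_0^\eta2(C_2m)^{1/\gamma}\,\alpha\hb^\alpha m^{-\alpha-1}\,dm .
\]
This integral is finite because $\alpha\gamma<1$. So a.s., for every rational $\eta$, there are only finitely many $\eta$-chains. Hence $\hI_{\hb}$ contains finitely many points $Y_i$, and by Lemma \ref{lem:uniq} it is finite.

\subsection{The Random Threshold}
The expected number of indices $i$ with $M_i>d(Y_i,\{0,1\})^\gamma$ is $2\int_0^{1/2}y^{-\alpha\gamma}dy<\infty$. So there is a random $C$ with $M_i\le Cd(Y_i,\{0,1\})^\gamma$ for all $i$. By Lemma \ref{lem:ent}(3), every mark $M_i$ in a finite set $J\in\X$ is then at most $CE'(J)$.

The marks are $k_0$-sparse for some $k_0$, and only finitely many exceed $2^{-k_0\kappa}$. Apply Lemma \ref{lem:sparse}(2) to the other marks in $J$, taking $\eta$ to be the largest of them. For a random $C'$ that does not depend on $J$, we obtain
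\[
\sigma(J)\le C'E'(J)\le\frac{C'}{1-\gamma}\,(E(J)-1).
\]
By \eqref{eq:finite}, $\hu_{\hb}=-1$ whenever $\hb\le(1-\gamma)/C'$.\qed

\section{Concentration}\label{sec:conc}

We prove Theorem \ref{thm:conc}. It is enough to work along a subsequence given by Lemma \ref{lem:coup}. The smallest $k_0$ for which the discrete charges are $k_0$-sparse is tight by Lemma \ref{lem:sparse}(1). We include it in the coupling, so that it is a.s.\ bounded.

Write $\hI=\hI_{\hb}$, which is finite, and put
\[
A_N=\{0,N\}\cup\{x_i^N:\ Y_i\in\hI\}.
\]
For $\eta>0$, let $\mathcal G_N^\eta$ be the set of paths that contain $A_N$ and visit no other site with $w^N_x>\eta N^\gamma$.

\subsection{Step One: the large charges}
We show that for each $\eta>0$, a.s.,
\begin{equation}\label{eq:trace}
\Pol(\mathcal G_N^\eta)\to1,\qquad NI_N\in\mathcal G_N^\eta\quad\text{for large }N .
\end{equation}
Only finitely many indices $i$ are involved, because $M_i\to0$.

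If $Y_i\notin\hI$, then $\Pol(x_i^N\in\tau)\to0$ by \eqref{eq:rate}. If $Y_i\in\hI$, the weight of the paths that avoid $x_i^N$ is at most the partition function with that charge set to $0$. Proposition \ref{prop:ldp} applies to the modified charges, and \eqref{eq:strict} gives $\Pol(x_i^N\notin\tau)\to0$. This proves the first claim.

For the second, put $U_N(J)=N^{-\gamma}\sum_{0<x<N}w^N_x\ind(x/N\in J)-E(J)$. Then $U_N(I_N)\ge U_N(A_N/N)\to\hu_{\hb}$. Take any subsequence along which $I_N$ converges to some $I$ and each $\ind(x_i^N/N\in I_N)$ converges to some $e_i$. Note that $e_i\le\ind(Y_i\in I)$. For large $k$, Lemma \ref{lem:sparse}(2) with $\eta_k=2\hb M_{k+1}$ and the lower semi-continuity of $E$ give
\[
\hu_{\hb}\le\hb\sum_{i\le k}M_ie_i+C_1\eta_k-(1-C_1\eta_k^\chi)E(I).
\]
So $E(I)<\infty$. Letting $k\to\infty$ yields $\hu_{\hb}\le\hb\sum_iM_ie_i-E(I)\le U_{\hb}(I)$. Thus $I=\hI$ and $e_i=\ind(Y_i\in\hI)$ for all $i$, which proves the second claim.

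\subsection{Step Two: the remaining charges}
Let $\eps,\eps_1>0$. We show that there is $\eta>0$ such that, for large $N$, the following holds with probability at least $1-\eps$. For every $\tau\in\mathcal G_N^\eta$ and all consecutive points $a<b$ of $A_N$,
\begin{equation}\label{eq:key}
\sum_{x\in\tau\cap(a,b)}(w^N_x)_+\le\eps_1E'(\tau\cap[a,b]).
\end{equation}
Here the entropy is computed in lattice units.

Call \emph{anchors} the sites $0$, $N$ and the sites of $(0,N)$ with $w^N_x>\eta_1N^\gamma$. Since $\hI$ is finite, we can fix $\eta_1\le1$ so that, for large $N$, the set $A_N$ consists of anchors with probability at least $1-\eps/3$. The expected number of anchors is bounded, by \eqref{eq:potter}. Fix also $k_0$ so that the charges are $k_0$-sparse with probability at least $1-\eps/3$.

Let $\eps_2=\eps_1/(2C_1)$ and $\eta\le1$. Consider the event that $\eps_2|x-a|^\gamma<w^N_x\le\eta N^\gamma$ for some anchor $a$ and some $x\ne a$. By independence and \eqref{eq:potter}, its probability is at most
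\[
C\sum_{1\le j\le(\eta/\eps_2)^{1/\gamma}N}\frac1N\big(\eps_2(j/N)^\gamma\big)^{-\alpha'}\le C'\eta^{1/\gamma-\alpha'}.
\]
Choose $\eta\le2^{-k_0\kappa}$ so that this is at most $\eps/3$ and $\eta^\chi\le\eps_2$.

Outside the three exceptional events, Lemma \ref{lem:ent}(3) shows that the largest charge in $\tau\cap(a,b)$ is at most $\eps_2E'(\tau\cap[a,b])$. If this charge is not positive, \eqref{eq:key} is trivial. Otherwise, apply Lemma \ref{lem:sparse}(2) with this charge, rescaled, in the role of $\eta$. The left side of \eqref{eq:key} is then at most $C_1(\eps_2+\eta^\chi)E'(\tau\cap[a,b])$, as required.

\subsection{Proof of Theorem \ref{thm:conc}}
Take $\eps_1<1-\gamma$. By \eqref{eq:key} and Lemma \ref{lem:ent}(3), every path of $\mathcal G_N^\eta$ other than $A_N$ has a strictly smaller value of $U_N$ than $A_N$. In view of \eqref{eq:trace}, and since $\eps$ is arbitrary,
\[
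\PP(NI_N=A_N)\to1 .
\]
Together with \eqref{eq:rate}, this proves part (1). The constant $\nu$ can be chosen independently of the subsequence, because the law of the bound in \eqref{eq:rate} does not depend on it.

Now assume \eqref{eq:reg}, and take also $\eps_1\le\eps_*/2$, with $\eps_*$ as in Lemma \ref{lem:A2}. On the event $NI_N=A_N$, the measure $\mathrm Q_N$ is a product of $|\hI|-1$ renewal bridges, whose lengths tend to infinity. Moreover
\[
\Pol(\,\cdot\mid\mathcal G_N^\eta)=\frac{f\,\mathrm Q_N}{\mathrm Q_N(f)},\qquad f(\tau)=\ind(\tau\in\mathcal G_N^\eta)\exp\Big(\sum_{x\in\tau\setminus A_N}w_x^N\Big).
\]
On the event of Step Two, Lemma \ref{lem:A2} gives $\mathrm Q_N(f^2)\le C^{|\hI|}$. By Lemma \ref{lem:ent}(3), it also gives, for every $r$,
\begin{equation}\label{eq:near}
\mathrm Q_N\big(d(x,A_N)>r\text{ for some }x\in\tau\big)\le C|\hI|\,e^{-\eps_*r^\gamma}.
\end{equation}

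For fixed $r$, we have $\max\{|w_x^N|:0<d(x,A_N)\le r\}\to0$ in probability. This follows from $\beta_N\to0$ and a union bound over the anchors, as in Step Two. So $f$ is uniformly close to $1$ on the paths that stay within distance $r$ of $A_N$. On the other paths we use the Cauchy--Schwarz inequality and \eqref{eq:near}. Letting $N\to\infty$ and then $r\to\infty$, we find that $\mathrm Q_N(|f-1|)\to0$ in probability on the event of Step Two.

By \eqref{eq:trace}, and since $\eps$ is arbitrary, $\|\Pol-\mathrm Q_N\|_{\mathrm{TV}}\to0$ in probability. The remaining assertions follow from \eqref{eq:near} and the last statement of Lemma \ref{lem:A2}.\qed

\section{Generalizations and Perspectives}\label{sec:persp}

\subsection{Polynomial Return Times}
For polynomial return times, it is conjectured in \cite[Section 7]{T16} that the relevant scale is $\beta_N\approx N^{-1/\alpha}\log N$ and that the limit is not a Dirac measure. For fixed $h>0$, the first prediction is correct and the second is not.

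\begin{proposition}
Let $\log K(n)/\log n\to-\rho<-1$, and let the right tail of $\omega_1$ be regularly varying with any index $\alpha>0$. If $\beta_Nb_N/\log N\to\hb\in(0,\infty)$, then $\Pol\tolaw\delta_{\tilde I}$, where $\tilde I=\{0,1\}\cup\{Y_i:\hb M_i>\rho\}$.
\end{proposition}

\begin{proof}
Let $S$ and $A$ be the sets of sites of $(0,N)$ where $w=\beta_N\omega$ exceeds $h/2$ and $\rho\log N$, respectively. By \eqref{eq:evt}, $\{0,1\}\cup A/N\tolaw\tilde I$.

By Potter's bounds, $\PP(w_1>h/2)\le(\log N)^{\alpha+1}/N$ for large $N$. By first moment bounds, with probability tending to one, $|S|\le(\log N)^{\alpha+2}$ and the points of $S\cup\{0,N\}$ are at mutual distances at least $N/(\log N)^{2\alpha+3}$. Outside an event of arbitrarily small probability, we may also assume that $|A|\le k$ and that $|w_x-\rho\log N|\ge\zeta\log N$ for all $0<x<N$, for some fixed $k$ and $\zeta>0$.

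A path of length $n$ with $j$ steps has a step of length at least $n/j$. Hence
\[
u_{h/2}(n)\le\sum_jje^{-hj/2}\sup_{m\ge n/j}K(m)\le n^{-\rho+o(1)}.
\]
Fix a small $\delta>0$ and write $w(J)=\sum_{x\in J}w_x$. As in Proposition \ref{prop:comp}, the paths with $\tau\cap S=J$ have total weight at most $e^{w(J)}N^{-(\rho-\delta)(|J|+1)}$. On the other hand, $Z_N\ge e^{w(A)}N^{-(\rho+\delta)(|A|+1)}$. Each site of $J\triangle A$ costs a factor $N^{\delta-\zeta}$ in the upper bound, so
\[
\Pol(\tau\cap S\ne A)\le N^{2\delta(k+1)}\big((1+N^{\delta-\zeta})^{|S|}-1\big).
\]
Similarly, the probability that $\tau\cap S=A$ and that $\tau$ has a point at distance at least $\eps N$ from $A\cup\{0,N\}$ is at most $N^{2\delta(k+1)}N^{1-\rho+\delta}$. Both bounds tend to $0$ if $\delta$ is small enough.
\end{proof}

\subsection{Open Problems}
\begin{itemize}
\item For $\alpha\gamma\ge1$, Theorem \ref{thm:main} leaves out the threshold cases $\beta_N\to\beta_c(h)$ and $\Lambda_N\to\beta_*$. The limits of the parameters do not in general determine the outcome there. For example, if $\alpha\gamma>1$, a diagonal argument gives sequences $\beta_N\to\beta_c(h)$ with limit $\{0,1\}$ and others with limit $[0,1]$. We do not treat the constant sequence $\beta_N=\beta_c(h)$.
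\item We do not know the value of $\beta_*$, nor the Hausdorff dimension of $\hI_{\hb}$ when $\alpha\gamma=1$.
\end{itemize}

\appendix
\section{Estimates for Terminating Renewal Processes}

\begin{lemma}\label{lem:A1}
Under Assumption \ref{ass:K}, for $h>0$ and $\theta\in(0,1)$ there is $C$ such that $u_h(n)\le Ce^{-\theta n^\gamma}$ for all $n$.
\end{lemma}

\begin{proof}
The function $\varphi(n)=\min(\eps n,\theta n^\gamma)$ is subadditive. By dominated convergence, $\sum_nK_h(n)e^{\varphi(n)}\le1$ for small $\eps$. The renewal function of $K_he^\varphi$ is then at most one, and it is at least $e^{\varphi(n)}u_h(n)$. Finally, $\varphi(n)=\theta n^\gamma$ for large $n$.
\end{proof}

The \emph{bridge} of length $n$ is the law on paths from $0$ to $n$ given by \eqref{eq:Z} with $w=0$.

\begin{lemma}\label{lem:A2}
Assume \eqref{eq:reg}. There are $\eps_*>0$ and $C$ such that, for large $n$, the expectation of $e^{\eps_*E'(\tau)}$ under the bridge of length $n$ is at most $C$. As $n\to\infty$, the two parts of $\tau$ on either side of its longest gap, seen from $0$ and from $n$, converge in law to independent terminating renewals with inter-arrival law $K_h$. Each of these has $j$ steps with probability $(1-e^{-h})e^{-hj}$.
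\end{lemma}

\begin{proof}
Put $\psi(m)=\gamma\min(m^\gamma,g_0^{\gamma-1}m)$. By dominated convergence, we can choose $g_0$ large and $\eps_*$ small so that
\[
r:=\sum_mK_h(m)e^{\eps_*m^\gamma+\psi(m)}<1 .
\]
Consider a path with $j$ steps. Let $g\ge n/j$ be a longest step, and let $\Delta_1,\dots,\Delta_{j-1}$ be the others. If $g\ge g_0$, concavity gives
\[
n^\gamma-g^\gamma\le\gamma g^{\gamma-1}\sum_i\Delta_i\le\sum_i\psi(\Delta_i).
\]
By \eqref{eq:reg} and Potter's bounds, $K(g)\le Cj^{|\rho|+1}K(n)\prod_ie^{\psi(\Delta_i)}$. If instead $g<g_0$, then $j\ge n/g_0$. Summing the path weights multiplied by $e^{\eps_*E'(\tau)}$, we obtain at most
\[
CK(n)\sum_{j\ge1}j^{|\rho|+2}r^{j-1}+\sum_{j\ge n/g_0}r^j\le C'K_h(n)\le C'u_h(n).
\]
This proves the first claim.

By Lemma \ref{lem:ent}(3), the two parts of $\tau$ are therefore tight. For large $n$, a fixed pair of parts of total length $m$ has probability $K_h(n-m)/u_h(n)$ times the product of $K_h$ over its steps. Since $K(n-m)/K(n)\to1$, every limit law is proportional to this product. That is the law of two independent terminating renewals.
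\end{proof}

\end{document}
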